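\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Lacunary polynomials and effective Diophantine approximation%
\thanks{2020 Mathematics Subject Classification. 11J68, 11J86, 11D61}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the effective theorem on the approximation of~$1$
by a coset $A\Gamma$ of a finitely generated multiplicative group in a number field, with
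the linear dependence on the height of~$A$. This theorem underlies the effective solution of
the $S$-unit and Thue--Mahler equations and the Baker--Feldman improvement of Liouville's
inequality. The proof uses only the box principle, one Wronskian, and the product formula,
and it treats all places at once. The main observation is that a solution has an approximate
root of high order which is as close to~$1$ as we please at the given place. With such a root
available, the crudest estimates in Thue's method suffice. All constants are explicit.
\end{abstract}

\section{Effective approximation by a coset in~$\Gm$.}\label{sec:intro}

We write $h$ for the absolute logarithmic Weil height and put $H := e^h$. The absolute
values $|\cdot|_w$ of a number field are normalized as in~\cite{BG}, so that
$h(x) = \sum_w \log^+|x|_w$; the details are recalled in~\S\ref{sec:notation}. Our subject
is the following classical result, which is Theorem~1.1 in the paper of Calegari, Dimitrov,
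and Tang~\cite{CDT}.

\begin{theorem}\label{thm:main}
Let $K$ be a number field, $v$ a place of~$K$, $\Gamma < K^{\times}$ a finitely generated
subgroup, and $\varepsilon > 0$. There is an effectively computable number
$C = C(K,v,\Gamma,\varepsilon)$ such that, whenever $A \in K^{\times}$ and
$\gamma \in \Gamma$ satisfy
\begin{equation}\label{eq:hyp}
|1 - A\gamma|_v \leq H(\gamma)^{-\varepsilon},
\end{equation}
we have
\begin{equation}\label{eq:concl}
h(\gamma) \leq C \, \bigl(1 + h(A)\bigr).
\end{equation}
\end{theorem}

The case $A=1$ bounds the solutions of the $S$-unit equation in two variables, and hence
those of the Thue--Mahler and superelliptic equations~\cite[\S\S~5.3, 5.4]{BG}. The
linearity in $h(A)$ gives Feldman's effective lowering~\cite{Feldman} of the exponent in
Liouville's inequality. The purpose of this paper is to prove Theorem~\ref{thm:main} from
first principles, in about two pages. We first recall the three existing approaches.

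The original proofs, by Baker~\cite{Baker} at the infinite places and by Yu~\cite{Yu} at
the finite ones, use linear forms in many logarithms. Later Bombieri~\cite{Bombieri} showed
how to write $A\gamma = a\eta^{-r}$ with $h(a)/r$ small, by a simultaneous approximation
argument which has a precursor in Stark~\cite{Stark}. After this reduction two logarithms
are enough, as was shown by Bugeaud~\cite{BugeaudS} and by Bilu and
Bugeaud~\cite{BiluBugeaud}; see also~\cite[\S~4.1]{BugeaudBook}. The deduction is short,
and the work lies in the lower bound for two logarithms. The standard proofs of that bound
combine a zero lemma with an analytic estimate of an interpolation determinant, and they are
carried out separately in the complex case~\cite{LMN} and the $p$-adic case~\cite{BL}.

The second approach applies an equivariant Thue--Siegel principle to $\sqrt[r]{a}$. It is
due to Bombieri~\cite{Bombieri} at the infinite places and to Bombieri and
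Cohen~\cite{BCII} at the finite ones, and in these papers it rests on Viola's form of
Dyson's lemma. In~\cite{BCelem}, which treats the finite places, Bombieri and Cohen replaced
that lemma by a Wronskian. Theirs is the earlier proof closest to ours.

The third approach is outlined in~\cite{CDT}. It also passes through Bombieri's reduction,
and it obtains the irrationality measure for $\sqrt[r]{a}$ from arithmetic holonomy bounds,
applied to a dihedral generating function of Pad\'e approximants.

Our simplification comes from changing the reduction. We also write $A\gamma = a\eta^{-r}$,
but we ask only that $h(a)/r$ be \emph{bounded}, which is achieved by rounding exponents.
The box principle is spent instead on arranging that
\[
|1-\eta|_v \leq e^{-\lambda},
\]
where $\lambda$ is as large as we wish and \emph{the bound on $h(a)/r$ does not depend
on~$\lambda$}. We then take a polynomial of degree less than $rn$ with a zero of high order
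at~$1$, using only the first $r/M$ monomials in each block of length~$r$. Here $M$ is about
$3/\varepsilon$. Because of the gaps, $\eta$ enters Liouville's inequality only through
$H(\eta)^{r/M}$, which is roughly $H(\gamma)^{1/M}$. All other losses are $e^{O(rn)}$,
whereas the zero at~$1$ gains a factor $e^{-\lambda rn/(6M)}$. As $\lambda$ is free, the
size of the implied constant is irrelevant. We may therefore bound every binomial
coefficient by a power of~$2$ and construct the polynomial by counting. No extension
of~$K$, no logarithm of an element of~$K_v$, and no complex or $p$-adic function theory is
needed.

The individual devices are old. An auxiliary polynomial obtained from the box principle and
controlled by a Wronskian goes back to Thue~\cite{Thue}, and in the present problem
to~\cite{BCelem}. The use of binomial coefficients in place of powers is familiar from
Feldman's work~\cite{Feldman}. That numbers close to~$1$ admit much better bounds is known
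from Shorey~\cite{Shorey} for linear forms in logarithms, and from Bombieri and
Mueller~\cite{BM} for the Thue--Siegel method; see~\cite{BugeaudRoots} for real and $p$-adic
results of this kind. The nonarchimedean argument in~\cite{CDT} also creates proximity
to~$1$, by raising to a power of~$p$. Proposition~\ref{prop:basic} below is a rough member
of this family of bounds. What is new, as far as we know, is the observation that
Lemma~\ref{lem:root} reduces the whole of Theorem~\ref{thm:main} to so rough a bound.

The proof occupies \S\S\ref{sec:basic}--\ref{sec:conclusion}. In~\S\ref{sec:generators},
which is not needed for Theorem~\ref{thm:main}, we show that for large $h(A)$ the method
also gives a constant proportional to the product of the heights of the generators
of~$\Gamma$. The dependence on $[K:\Q]$ and $\varepsilon$ remains much weaker than what
linear forms in logarithms provide.

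\subsection{Notation.}\label{sec:notation}
We fix $K$ and $v$, and put $d := [K:\Q]$. At an infinite place~$w$ we set
$|x|_w := |x|^{[K_w:\R]/d}$, and at a place $w \mid p$ we require
$|p|_w = p^{-[K_w:\Q_p]/d}$. Each $|\cdot|_w$ satisfies the triangle inequality. By the
product formula, every $x \in K^{\times}$ has
\begin{equation}\label{eq:height}
h(x) = \frac12 \sum_w \bigl|\log|x|_w\bigr|
\qquad\text{and}\qquad
\bigl|\log|x|_v\bigr| \leq h(x).
\end{equation}
In particular $h(xy) \leq h(x)+h(y)$, and $h(x^m) = |m|\,h(x)$ for $m \in \Z$.

The length $L(G)$ of an integer polynomial $G$ is the sum of the absolute values of its
coefficients. If $G \in \Z[X,Y]$ has partial degrees at most $D_1$ and $D_2$, and
$x,y \in K^{\times}$ satisfy $G(x,y) \neq 0$, then estimating place by place gives
$H(G(x,y)) \leq L(G)H(x)^{D_1}H(y)^{D_2}$. With~\eqref{eq:height}, this yields Liouville's
inequality
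\begin{equation}\label{eq:liouville}
|G(x,y)|_v \geq L(G)^{-1} H(x)^{-D_1} H(y)^{-D_2}.
\end{equation}
Nothing else about heights will be used. Finally, $N_v$ denotes the size of the residue
field if $v$ is finite, and $N_v := 16$ if $v$ is infinite. We write
$\{x\} := x - \lfloor x \rfloor$ for the fractional part of $x \in \R$.

\section{Lacunary polynomials: the basic inequality.}\label{sec:basic}

The following inequality limits how close two numbers $u$ and $\eta$ can both be to~$1$
when $u\eta^r$ has small height. It is useful because the exponent of $H(\eta)$ may be a
small fraction of~$r$.

\begin{proposition}\label{prop:basic}
Let $n,k,r$ be positive integers with $r \geq 6k$. Let $u,\eta \in K^{\times}$ with
$\eta \neq 1$, and put $a := u\eta^r$. Then
\begin{equation}\label{eq:basic}
\max\bigl( |1-u|_v, \ |1-\eta|_v^{\,nk} \bigr) \geq 256^{-rn} \, H(a)^{-n} \, H(\eta)^{-6k}.
\end{equation}
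\end{proposition}

\subsection{A Wronskian.}
We begin with the zero estimate.

\begin{lemma}\label{lem:zero}
Let $n, D, r$ be positive integers with $D \leq r$, and let $P \in K[X,Y]$ be nonzero, with
$\deg_X P < n$ and $\deg_Y P < D$. For $u,\eta \in K^{\times}$ with $\eta \neq 1$,
\[
\ord_{z=1} P(z^r,z) + \ord_{z=\eta} P(uz^r,z) < n(D+1).
\]
\end{lemma}

\begin{proof}
Write $P = \sum_{i \in I} X^i P_i(Y)$ with every $P_i \neq 0$, and put $s := |I| \leq n$ and
$f_i(z) := z^{ri}P_i(z)$. With $\partial := z\,\frac{d}{dz}$, consider
\[
W(z) := \det\bigl( \partial^{\,l} f_i \bigr)_{0 \leq l < s,\ i \in I}.
\]
The degrees $m_i$ of the $f_i$ are distinct, because $D \leq r$. The coefficient of
$z^{\sum m_i}$ in $W$ is the product of the leading coefficients of the $f_i$ and the
Vandermonde determinant $\det(m_i^{\,l})$. Hence $W \neq 0$. Every entry in column~$i$ is
$z^{ri}$ times a polynomial of degree at most $D-1$, so $W$ has at most $s(D-1)$ nonzero
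roots, counted with multiplicity.

Put $g := \sum_i u^i f_i = P(uz^r,z)$. Replacing one of the $f_i$ by $g$ multiplies $W$ by a
nonzero constant, and the new column has entries $\partial^{\,l} g$ with $l \leq s-1$. Thus
$\ord_{\eta} W \geq \ord_{\eta} g - (s-1)$. In the same way,
$\ord_1 W \geq \ord_1 P(z^r,z) - (s-1)$. Since $1$ and $\eta$ are distinct and nonzero, the
sum in the statement is at most $s(D-1) + 2(s-1) < n(D+1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:basic}.}
We may assume that $|1-u|_v \leq 1$ and $|1-\eta|_v \leq 1$, since the right side
of~\eqref{eq:basic} is less than~$1$. Put $B := 2^{rn}$, and let $(i,j)$ range over the $6nk$
pairs with $0 \leq i < n$ and $0 \leq j < 6k$. The integers $ri+j$ are distinct and less
than~$rn$, so
\begin{equation}\label{eq:binom}
\sum_{i,j} \binom{ri+j}{l} \leq \sum_{m=0}^{rn-1} 2^m < B \qquad \text{for every } l \geq 0.
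\end{equation}

\emph{Construction.} For $P = \sum_{i,j} p_{ij}X^iY^j$, the $l$-th Taylor coefficient of
$P(z^r,z)$ at $z=1$ is $\sum_{i,j} p_{ij}\binom{ri+j}{l}$. There are $B^{12nk}$ choices of
integers $0 \leq p_{ij} < B^2$. By~\eqref{eq:binom}, each Taylor coefficient then takes fewer
than $B^3$ values, so the vector of the first $4nk$ of them takes fewer than $B^{12nk}$
values. Subtracting two choices with the same vector, we obtain a nonzero $P \in \Z[X,Y]$
with
\[
|p_{ij}| < B^2, \qquad \ord_{z=1} P(z^r,z) \geq 4nk.
\]

\emph{Nonvanishing.} Now let $l := \ord_{z=\eta} P(uz^r,z)$. Lemma~\ref{lem:zero} with
$D = 6k$ gives $l < 2nk+n \leq 3nk$. Define
\[
G(X,Y) := \sum_{i,j} p_{ij}\binom{ri+j}{l} X^iY^j,
\qquad\text{so that}\qquad
G(Uz^r,z) = \frac{z^l}{l!}\,\frac{d^l}{dz^l}\,P(Uz^r,z)
\]
for every constant~$U$. Taking $U=u$ and $z = \eta$ shows that $G(a,\eta) \neq 0$. Taking
$U=1$ shows that $G(z^r,z)$ is divisible by $(z-1)^{nk}$. By~\eqref{eq:binom}, we have
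$L(G) \leq B^3$.

\emph{Comparison.} The integer polynomial
\[
F(x,y) := G\bigl((1+x)(1+y)^r, \ 1+y\bigr)
= \sum_{i,j} p_{ij}\binom{ri+j}{l}(1+x)^i(1+y)^{ri+j}
\]
has length at most $L(G)\,2^{n}\,2^{rn} \leq B^5$. Since $y^{nk}$ divides $F(0,y)$, every
monomial of $F$ is divisible by $x$ or by~$y^{nk}$. Also $F(u-1,\eta-1) = G(a,\eta)$.
Liouville's inequality~\eqref{eq:liouville} and the triangle inequality therefore give
\[
B^{-3}H(a)^{-n}H(\eta)^{-6k} \leq |G(a,\eta)|_v
\leq B^5 \max\bigl( |1-u|_v, \ |1-\eta|_v^{\,nk} \bigr).
\]
As $B^8 = 256^{rn}$, this is~\eqref{eq:basic}. \qed

\subsection{The choice of parameters.}
We will use the proposition in the following form.

\begin{corollary}\label{cor:height}
Let $\sigma \geq 0$ and put $c := 7+2\sigma$. Let $M$ be a positive integer and $r$ a
positive multiple of~$6M$. Suppose that $A,\gamma,\eta \in K^{\times}$ satisfy
\[
|1-A\gamma|_v \leq H(\gamma)^{-3/M}, \qquad |1-\eta|_v \leq e^{-12cM}, \qquad
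h(A) \leq r, \qquad h(\gamma\eta^r) \leq \sigma r.
\]
Then $h(\gamma) \leq cMr$.
\end{corollary}

\begin{proof}
Suppose that $h(\gamma) > cMr$. Then $h(\gamma) > \sigma r$, and so $\eta \neq 1$. Apply
Proposition~\ref{prop:basic} with
\[
u := A\gamma, \qquad k := \frac{r}{6M}, \qquad
n := \left\lceil \frac{h(\gamma)}{cMr} \right\rceil,
\qquad\text{so that}\qquad
\frac{h(\gamma)}{M} \leq crn \leq \frac{2h(\gamma)}{M}.
\]
We have $h(a) = h(A\gamma\eta^r) \leq (1+\sigma)r$, and
\[
6k\,h(\eta) = \frac{h(\eta^r)}{M} \leq \frac{h(\gamma)+\sigma r}{M}
\leq \frac{h(\gamma)}{M} + \sigma rn.
\]
Since $256 < e^6$, the right side of~\eqref{eq:basic} is strictly greater than $e^{-E}$,
where $E := crn + h(\gamma)/M$. On the other hand, $E \leq 3h(\gamma)/M$ and
$E \leq 2crn = 12cM \cdot nk$. So both terms on the left of~\eqref{eq:basic} are at
most~$e^{-E}$, a contradiction.
\end{proof}

\section{Approximate roots near the identity.}\label{sec:roots}

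It remains to find $\eta$ and~$r$. The first lemma expresses the compactness of a ball
in~$K_v$, with an explicit count.

\begin{lemma}\label{lem:box}
Let $\lambda,\mu > 0$, and let $Q \geq N_v\,e^{d(\lambda+2\mu)}$ be an integer. If
$x_0,\ldots,x_Q \in K^{\times}$ satisfy $\bigl|\log|x_j|_v\bigr| \leq \mu$, then
$|1 - x_j/x_{j'}|_v \leq e^{-\lambda}$ for some $j<j'$.
\end{lemma}

\begin{proof}
Put $T := e^{d(\lambda+2\mu)}$. The ball $|x|_v \leq e^{\mu}$ in $K_v$ is covered by at most
$N_vT$ sets of $|\cdot|_v$-diameter at most $e^{-\lambda-\mu}$. Indeed, if $K_v = \R$ we use
$\lceil 2T \rceil$ equal intervals. If $K_v = \C$, we cut the circumscribed square into
$\lceil 3\sqrt{T} \rceil^2$ equal squares. If $v$ is finite, a uniformizer has absolute value
$N_v^{-1/d}$, and we use the cosets of the ball $|x|_v \leq e^{-\lambda-\mu}$. One of these
sets contains $x_j$ and $x_{j'}$ for some $j < j'$, and then
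$|x_{j'}-x_j|_v/|x_{j'}|_v \leq e^{-\lambda}$.
\end{proof}

Fix generators $\xi_1,\ldots,\xi_t$ of~$\Gamma$. They need not be independent, and roots of
unity are allowed. In the next lemma, it is essential that $\sigma$ does not depend
on~$\lambda$.

\begin{lemma}\label{lem:root}
Let $\lambda > 0$, and put
\begin{equation}\label{eq:Q}
\sigma := \sum_{i=1}^t h(\xi_i), \qquad
Q := \bigl\lceil N_v\,e^{d(\lambda+2+2\sigma)} \bigr\rceil.
\end{equation}
Let $\gamma \in \Gamma$, and let $m$ be a positive integer with
$m \geq \bigl|\log|\gamma|_v\bigr|$. Then there are $\eta \in \Gamma$ and a positive
multiple $r$ of~$m$ such that
\[
r \leq Q!\,m, \qquad |1-\eta|_v \leq e^{-\lambda}, \qquad h(\gamma\eta^r) \leq \sigma r.
\]
\end{lemma}

\begin{proof}
Write $\gamma = \prod_i \xi_i^{b_i}$ and put $R := Q!\,m$. We imitate the fractional powers
$\gamma^{j/R}$ inside $\Gamma$ by
\begin{equation}\label{eq:gammaj}
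\gamma_j := \prod_{i=1}^t \xi_i^{\lfloor jb_i/R \rfloor}, \qquad j = 0,1,\ldots,Q.
\end{equation}
By~\eqref{eq:height}, the number
\[
\log|\gamma_j|_v = \frac{j}{R}\log|\gamma|_v - \sum_i \{jb_i/R\}\log|\xi_i|_v
\]
has absolute value at most $1+\sigma$. Lemma~\ref{lem:box} gives $j<j'$ for which
$\eta := \gamma_j/\gamma_{j'}$ satisfies $|1-\eta|_v \leq e^{-\lambda}$. Put
$r := R/(j'-j)$. This is a multiple of~$m$, because $j'-j$ divides~$Q!$. The exponent of
$\xi_i$ in $\gamma\eta^r$ is
\[
b_i + r\lfloor jb_i/R \rfloor - r\lfloor j'b_i/R \rfloor
= r\bigl( \{j'b_i/R\} - \{jb_i/R\} \bigr),
\]
which has absolute value less than~$r$. Hence $h(\gamma\eta^r) \leq \sigma r$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm:main}.}\label{sec:conclusion}

With $\sigma = \sum_i h(\xi_i)$ as above, put
\[
M := \lceil 3/\varepsilon \rceil, \qquad c := 7+2\sigma, \qquad \lambda := 12cM,
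\]
and define $Q$ by~\eqref{eq:Q}. We show that the theorem holds with
\[
C := 12\,c\,M^2\,Q!.
\]

Let $A$ and $\gamma$ satisfy~\eqref{eq:hyp}, so that $|1-A\gamma|_v \leq H(\gamma)^{-3/M}$.
We may assume that $h(\gamma) > M$. Then $|1-A\gamma|_v < 1/2$, whence
$1/2 < |A\gamma|_v < 3/2$, and~\eqref{eq:height} gives
\begin{equation}\label{eq:size}
\bigl|\log|\gamma|_v\bigr| \leq 1+h(A).
\end{equation}
Thus Lemma~\ref{lem:root} applies with $m := 6M\lceil 1+h(A) \rceil$. The resulting $r$ is a
multiple of $6M$ and exceeds $h(A)$, so $\eta$ and $r$ meet all the conditions of
Corollary~\ref{cor:height}. Therefore
\[
h(\gamma) \leq cMr \leq cM\,Q!\,m \leq 12\,c\,M^2\,Q!\,\bigl(1+h(A)\bigr),
\]
which is~\eqref{eq:concl}. \qed

\section{Explicit bounds: the dependence on the generators.}\label{sec:generators}

The factorial above served only to make $r$ an integer divisible by~$6M$. We can remove it
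by rounding. If we also sort the fractional parts into boxes weighted by the heights of the
generators, following the idea of~\cite[Lemma~4]{Bombieri}, we obtain the following bound.

\begin{theorem}\label{thm:explicit}
Let $\xi_1,\ldots,\xi_t$ generate~$\Gamma$, and put
\[
M := \lceil 3/\varepsilon \rceil, \qquad
Q_0 := \bigl\lceil N_v\,e^{d(132M+4)} \bigr\rceil, \qquad
Q := Q_0 \prod_{i=1}^t \bigl( 1 + \lfloor t\,h(\xi_i) \rfloor \bigr).
\]
Then all $A \in K^{\times}$ and $\gamma \in \Gamma$ satisfying~\eqref{eq:hyp} have
\[
h(\gamma) \leq 22\,MQ \, \max\bigl( 1+h(A), \ 132M^2Q \bigr).
\]
\end{theorem}

\begin{proof}
Put $R := h(\gamma)/(22M)$, and suppose that $R/Q > \max(1+h(A),\,132M^2Q)$. Then
$h(\gamma) > M$, so~\eqref{eq:size} holds. Define $\gamma_0,\ldots,\gamma_Q$
by~\eqref{eq:gammaj}, with the present $Q$ and the real number~$R$. Divide $[0,1)^t$ into
boxes by cutting the $i$-th side into $1+\lfloor t\,h(\xi_i) \rfloor$ equal parts. There is a
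set $J$ of $Q_0+1$ indices~$j$ for which the points $(\{jb_i/R\})_i$ lie in a single box. For
$j,j' \in J$, put $\delta_i := \{j'b_i/R\}-\{jb_i/R\}$. Then
$\sum_i |\delta_i|\,h(\xi_i) \leq 1$, and at every place~$w$ we have
\begin{equation}\label{eq:quotient}
\log|\gamma_j/\gamma_{j'}|_w = -\frac{j'-j}{R}\log|\gamma|_w + \sum_i \delta_i\log|\xi_i|_w.
\end{equation}
At $w=v$ this has absolute value at most~$2$, by~\eqref{eq:size}. Fix $j_0 \in J$ and apply
Lemma~\ref{lem:box} to the elements $\gamma_j/\gamma_{j_0}$, $j \in J$, with $\mu=2$ and
$\lambda = 132M$. We find $j<j'$ in $J$ such that $\eta := \gamma_j/\gamma_{j'}$ satisfies
$|1-\eta|_v \leq e^{-132M}$.

Put $\rho := R/(j'-j)$, and let $r$ be the least multiple of $6M$ with $r \geq \rho$. As
$\rho \geq R/Q$, we have
\[
\max\bigl(1+h(A),\ 132M^2Q\bigr) < \rho \leq r < \rho+6M \leq 2R.
\]
By~\eqref{eq:quotient},
$\log|\gamma\eta^r|_w = (1-r/\rho)\log|\gamma|_w + r\sum_i \delta_i\log|\xi_i|_w$ for
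all~$w$. The first formula in~\eqref{eq:height} now gives
\[
h(\gamma\eta^r) \leq \frac{6M}{\rho}\,h(\gamma) + r = 132M^2(j'-j) + r \leq 2r.
\]
Corollary~\ref{cor:height}, with $\sigma=2$ and $c=11$, yields
$h(\gamma) \leq 11Mr < 22MR = h(\gamma)$, a contradiction.
\end{proof}

In particular, once $h(A) \geq 132M^2Q$, we have
\[
h(\gamma) \ll_{d,v,\varepsilon,t} \bigl(1+h(A)\bigr)\prod_{i=1}^t \bigl(1+h(\xi_i)\bigr).
\]
This is the dependence on the generators obtained for large $h(A)$
in~\cite{Bombieri,BCII,BCelem}. Linear forms in many logarithms give it with no restriction
on $h(A)$, a refinement of Theorem~\ref{thm:main} that we do not recover.

\end{document}
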